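# Entanglement Bounds on DC Transport in Einstein-Maxwell-Axion-Horndeski Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive exact relations between entanglement and transport in the Einstein-Maxwell-Axion-Horndeski theory, where the two have so far been compared through numerical trends. We prove that the holographic entanglement entropy (HEE) of a region of any shape is nondecreasing in the temperature, the charge and the axion factor. When the Horndeski scalar is real, the three responses obey a sharp ordering. Every region therefore gives lower bounds on the electric, thermoelectric and thermal DC conductivities, and the supremum over regions reproduces all three exactly. For the entanglement wedge cross-section (EWCS), we prove the reported trends for small equal strips, and a decrease with temperature for wide strips. The trend with charge is not universal and can reverse for wide strips. The Horndeski coupling also has a qualitative effect: beyond a sharp threshold, the minimal cross-section of two equal strips breaks their mirror symmetry.

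## I. INTRODUCTION

Entanglement and transport give two different views of strongly coupled matter, and holography makes both computable. Entanglement entropy is given by a minimal surface [1]. The correlations between two parts of a mixed state are probed by the minimal cross-section of their entanglement wedge [2]. When linear axions relax momentum, the DC conductivities are finite and are fixed by horizon data [3, 4].

Several works have examined entanglement in such backgrounds. The HEE has been expanded in the axion strength [5], and the EWCS of the neutral black brane has been expanded at low and high temperature [6]. The EWCS of axion models was studied in [7, 8], largely numerically. The analytic arguments there vary the metric on a fixed cross-section, although the motion of its endpoints contributes at the same order. More recently, a numerical correlation between the EWCS and a metal-insulator crossover was found in Born-Infeld massive gravity [9].

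The closest work is that of Li, Chen, Niu, Zhang and Liu [10], who computed both measures numerically for strips in the Einstein-Maxwell-Axion-Horndeski model. They found that the HEE grows with the temperature $T$, the charge $q$ and the axion factor $k$, while the EWCS falls with $T$ and $q$ and grows with $k$. The EWCS trends were reported to be independent of the configuration. They concluded that the EWCS is negatively correlated with the charge conductivities, and that the Horndeski term changes nothing qualitatively.

Here we replace the comparison of trends by an exact relation. For the states specified in Section II, with $\kappa$ the coefficient of the Einstein-Maxwell action,

$$
\sigma_{\rm DC}=\kappa\,\sup_A\left(1+2\,\frac{q\,\partial_qS_A}{k\,\partial_kS_A}\right).\tag{1}
$$

The supremum runs over boundary regions of all shapes and sizes, and similar formulas hold for the other two conductivities. Equation (1) sharpens the known bound $\sigma_{\rm DC}\ge\kappa$ [11, 12] by an entanglement term. We also prove the EWCS trends of [10] for small equal strips, and show that neither of the two conclusions above holds in general. All derivations are analytic.

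Section II introduces the model and the variational formulas. Section III treats the HEE, the EWCS and their relation to transport. Section IV summarizes the results and their limits.

## II. The Model and Its Entanglement Measures

### A. The black brane and its conductivities

The Lagrangian density is

$$
\mathcal L=\sqrt{-\det g_{\mu\nu}}\Big[\kappa\big(R-2\Lambda-\tfrac14F^2\big)-\tfrac12(\zeta g^{\mu\nu}-\gamma G^{\mu\nu})\partial_\mu\chi\partial_\nu\chi-\tfrac12\sum_{i=1}^2(\partial\phi_i)^2\Big],
$$

with $\kappa,\gamma>0$, $\zeta=3g^2\gamma$ and $\Lambda=-3g^2(\beta\gamma+2\kappa)/(2\kappa)$. Here $1/g$ is the AdS radius. We abbreviate

$$
\lambda_0=\frac{\beta\gamma}{4\kappa},\qquad B=\beta\gamma+4\kappa .
$$

The black brane of [12, 13] has $\phi_i=kx_i$ and $ds^2=-h\,dt^2+dr^2/f+r^2dx_idx_i$. Its metric functions satisfy $(rh)'=3g^2r^2P^2$ and $f=h/P^2$. In terms of $z=1/(g^2r)$,

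$$
P=1-Kz^2-Qz^4,\qquad K=\frac{g^2k^2}{12(1+\lambda_0)},\qquad Q=\frac{g^6q^2}{24(1+\lambda_0)} .
$$

With $(x,y)=(x_1,x_2)/g$, the metric of a time slice is

$$
ds^2=\frac1{g^2z^2}\Big(\frac{dz^2}{U}+dx^2+dy^2\Big),\qquad
U(z)=3z^3\int_z^{z_h}\frac{P(z')^2}{P(z)^2}\frac{dz'}{z'^4}.\tag{2}
$$

The temperature and the scalar profile are

$$
T=\frac{3P_h}{4\pi z_h},\qquad \lambda(z)\equiv\frac{\gamma f\chi'^2}{4\kappa}=(1+\lambda_0)P(z)-1,\tag{3}
$$

where a subscript $h$ denotes the horizon value. We take $B,T,q,k>0$. Then (3) fixes $z_h$ uniquely, and $z_h$ decreases with each of $T$, $q$ and $k$. The function $\lambda$ decreases from $\lambda_0$ and stays above $-1$.

A dot will denote $z\,\partial_z$. The function $\eta=-\dot P/P$ is increasing, so $P(\tau z)/P(z)$ decreases with $z$ for each $\tau>1$. Substituting $z'=\tau z$ in (2) then shows that $U$ decreases from $1$ to a simple zero at $z_h$. Equation (2) also gives

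$$
U\le1-(z/z_h)^3,\qquad \dot U=3U-3+2\eta U.\tag{4}
$$

We quote the DC conductivities from [12]:

$$
\sigma_{\rm DC}=\kappa\Big(1+\frac{q^2}{k^2r_h^2}\Big),\qquad
\alpha_{\rm DC}=\frac{4\pi^2qBT}{3g^2k^2r_h},\qquad
\bar\kappa_{\rm DC}=\frac{16\pi^4B^2T^3}{9\kappa g^4k^2}.\tag{5}
$$

### B. The entropy functional and the cross-section

The entropy functional of this theory, obtained in [14] from the prescription of [15], is

$$
\frac\kappa4\int\sqrt{\hat g}\,\Big(1-\frac{\gamma}{4\kappa}\hat g^{ij}\partial_i\chi\,\partial_j\chi\Big),\tag{6}
$$

where $\hat g$ is the induced metric. The HEE $S_A$ is its infimum over surfaces in $\epsilon\le z\le z_h$ homologous to $A$. The area-law divergence does not depend on $T$, $q$ or $k$, so subtracting it does not affect our inequalities. Strip quantities are renormalized in this way and taken per unit length.

As in [10], the EWCS $E_W$ is the infimum of the same functional over cross-sections of the entanglement wedge. The reduced Lagrangians displayed in [10] differ from the reduction of (6) by factors of $g_{yy}$. All our statements refer to (6).

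For a surface element, define

$$
X=|dx\wedge dy|,\qquad V=U^{-1/2}\sqrt{|dx\wedge dz|^2+|dy\wedge dz|^2}.
$$

Let $\mu=\cos\vartheta$ and $s=\sin\vartheta$, where $\tan\vartheta=V/X$ is its slope. Then (6) becomes

$$
\frac{\kappa}{4g^2}\int\frac{\Phi}{z^2},\qquad \Phi=\sqrt{X^2+V^2}\,(1-\lambda s^2).
$$

We omit the prefactor except when the action parameters are varied. Direct calculation gives

$$
V\partial_V\Phi=\sqrt{X^2+V^2}\,s^2(1-2\lambda+\lambda s^2),\qquad \partial_\lambda\Phi=-\sqrt{X^2+V^2}\,s^2,\tag{7}
$$

$$
\Phi^2=(1-\lambda^2)X^2+(1-\lambda)^2V^2+\lambda^2\mu^2X^2.\tag{8}
$$

The integrand $\Phi$ is convex exactly when

$$
\Delta\equiv(1+\partial_\vartheta^2)(1-\lambda s^2)=1+\lambda-3\lambda\mu^2=1-2\lambda+3\lambda s^2
$$

is nonnegative at all angles, that is, when $-1\le\lambda\le\frac12$. Conditions of this kind have been used to constrain the Gauss-Bonnet coupling [16].

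We call a state **admissible** if $-1<\lambda_0<\frac12$. Then $\Delta>0$, and $\Phi$ increases with $V$. We call an admissible state **real** if also $\lambda(z_h)\ge0$, which is the condition for $\chi$ to be real outside the horizon.

### C. Strip surfaces and variational formulas

For a strip along $y$, the momentum $z^{-2}\partial_X\Phi$ is conserved. If the tip of the surface is at $z_*$ and $u=z/z_*$, this gives

$$
u^2=\mu(1+\lambda s^2).\tag{9}
$$

If $\lambda(z_*)>\frac12$, the right side exceeds $1$ at small slopes, so no smooth tip exists. This is a second reason for requiring admissibility.

The $\mu$-derivative of the right side of (9) is $\Delta$. Hence (9) determines $m=\cot\vartheta$ as a function of $u$ and $\lambda$, with

$$
u\,\partial_um=\frac{2u^2}{s^3\Delta},\qquad \partial_\lambda m=-\frac m\Delta.\tag{10}
$$

Set $Y=z/\sqrt U$. The profile of the surface and the width of the strip are

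$$
x(z,z_*)=\int_z^{z_*}Ym\,\frac{dz'}{z'},\qquad w=2x(0,z_*),\tag{11}
$$

and $dS/dw=z_*^{-2}$. Differentiating (11) with $z'/z_*$ as the integration variable gives

$$
J\equiv z_*\partial_{z_*}x=Ym+\int_z^{z_*}\Big(\dot Y-\frac{Y\dot\lambda}{\Delta}\Big)m\,\frac{dz'}{z'}>0.\tag{12}
$$

The width diverges logarithmically as $z_*\to z_h$, so the concentric extremal surfaces foliate the exterior. Since $\Phi$ is convex, the Weierstrass field argument shows that each leaf is a minimizer. Surfaces that vary along $y$ do no better, because $\Phi$ increases with $V$ and can be bounded below slice by slice.

The cost of a vertical segment is a difference of two values of

$$
\mathcal E(z)={\rm f.p.}\int_0^z\frac{(1-\lambda)\,dz'}{z'^2\sqrt U},\tag{13}
$$

where f.p. means that the divergence $(1-\lambda_0)/\epsilon$ is dropped.

To compare the effects of $T$, $q$ and $k$, define

$$
\mathcal D_T=\frac{T}{P_h}\partial_T,\qquad
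\mathcal D_q=\frac{q}{2Qz_h^4}\partial_q,\qquad
\mathcal D_k=\frac{k}{2Kz_h^2}\partial_k.\tag{14}
$$

By (3), each of them maps $\ln z_h$ to $-1/[P_h(1+\eta_h)]$. Their differences therefore keep the horizon fixed. With $v=z/z_h$,

$$
(\mathcal D_q-\mathcal D_T)P=-v^4,\qquad(\mathcal D_k-\mathcal D_q)P=-v^2(1-v^2).\tag{15}
$$

For any variation at fixed $z_h$, put $\rho=-\delta P/P$. Let $\bar\rho(z)$ be the average of $\rho$ over $[z,z_h]$ with weight $P^2dz'/z'^4$. Equations (2) and (3) give

$$
\delta\lambda=-(1+\lambda)\rho,\qquad \delta\ln U^{-1/2}=\bar\rho-\rho.\tag{16}
$$

Combining this with (7), on any fixed surface,

$$
\delta\Phi=\sqrt{X^2+V^2}\;s^2\big[(1-2\lambda+\lambda s^2)\,\bar\rho+\lambda(3-s^2)\,\rho\big].\tag{17}
$$

The metric contribution $\bar\rho-\rho$ has no definite sign. In (17) the scalar contribution cancels its negative part, and for a real state both coefficients are nonnegative. This cancellation is the source of the transport bounds.

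## III. Entanglement Responses and Transport Properties

### A. Holographic entanglement entropy

**Theorem 1.** *Let $A$ be any boundary region.*

(i) *For admissible states, $S_A$ is nondecreasing in each of $T$, $q$ and $k$.*

(ii) *For real states, wherever $S_A$ is differentiable,*

$$
\mathcal D_kS_A\ \ge\ \mathcal D_qS_A\ \ge\ \mathcal D_TS_A\ \ge\ 0.\tag{18}
$$

(iii) *For a strip these three quantities are positive, and their ratios tend to $1$ as $w\to\infty$.*

*Proof.* We use three deformations, none of which lowers the cost of any surface.

First, lower $z_h$ at fixed $P(z)$. Then $\lambda$ is unchanged and $U$ decreases, so $\Phi$ does not decrease. The class of competing surfaces also shrinks. Hence $S_A$ does not decrease, which proves monotonicity in $T$.

Second, raise $K$ or $Q$ at fixed $z_h$. Now $\rho$ is proportional to $z^2/P$ or $z^4/P$. Both are increasing, so $\bar\rho\ge\rho\ge0$. By (16), $V$ grows and $\lambda$ falls, so again $S_A$ does not decrease. To raise $q$ or $k$ at fixed $T$, first move $z_h$ to its final value and then apply this deformation. This proves (i). By (15), it also gives $\mathcal D_qS_A\ge\mathcal D_TS_A$.

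Third, replace $P$ by $P-\varepsilon v^2(1-v^2)$ with small $\varepsilon>0$. This fixes $z_h$ and $P_h$, so a real state remains real. Since $\rho\ge0$, Eq. (17) gives $\delta\Phi\ge0$ along the whole deformation. Thus $\mathcal D_kS_A\ge\mathcal D_qS_A$, which completes (ii).

For (iii), the first variation of $S$ is that of the functional on the extremal surface. There $\sqrt{X^2+V^2}=dz/(s\sqrt U)$. For the variations (15), $\rho$ and $\bar\rho$ are bounded by a constant times $z^2$. By (17), the two differences in (18) are at most a constant times $\int_0^{z_h}dz/\sqrt U$, which is finite and independent of $w$.

On the other hand, (2) and (7) give

$$
\mathcal D_TS=C\int_0^{z_*}\frac{z\,s\,(1-2\lambda+\lambda s^2)}{P^2U^{3/2}}\,dz>0,
$$

with $C>0$ independent of $w$. As $z_*\to z_h$, the integrand tends pointwise to a function that behaves as $(z_h-z)^{-1}$ near the horizon. Fatou's lemma gives $\mathcal D_TS\to\infty$, and (iii) follows. ∎

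### B. Entanglement wedge cross-section

Consider strips of widths $a$ and $c$ separated by a gap $b$, in the phase with a connected wedge. A cross-section is a curve from the inner minimal surface, of width $b$, to the outer one, of width $a+b+c$. Denote the tips of these surfaces by $z_1<z_2$.

#### 1. The cross-section of equal strips

For $a=c$ the minimal cross-section is usually taken to be vertical [6–8]. In the Horndeski theory this requires proof, and it can fail.

**Theorem 2.** (i) *For a real state with $\beta\gamma\le4\kappa/3$, and $a=c$ of any size, the vertical segment is a global minimizer:*

$$
E_W=\mathcal E(z_2)-\mathcal E(z_1).\tag{19}
$$

(ii) *If $4\kappa/3<\beta\gamma<2\kappa$, the vertical segment is not minimal for sufficiently small configurations of any fixed ratio $a/b$.*

*Proof of (i).* We certify minimality with the nested family of minimal surfaces, a device familiar from bit-thread constructions [17]. Label each bulk point by the tip $z_*$ of the concentric leaf through it. A star denotes a value at that tip. Define

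$$
j=\frac{1-\lambda}{1+\lambda},\qquad G=Y_*u^2\,\frac{1-\lambda_*}{1-\lambda}\sqrt{m^2+j}.
$$

Along any curve, (11) and (12) give $|d\ln z_*|\le(X+mV)/J$. By (8) and the Cauchy-Schwarz inequality, $X+mV\le\Phi\sqrt{m^2+j}/(1-\lambda)$. Therefore

$$
|d\mathcal E(z_*)|\le\frac GJ\,\frac{\Phi}{z^2}.
$$

If $G\le J$, every cross-section costs at least (19), and the vertical one attains that value.

Near the tip, both $G$ and $J$ equal $Y_*m+O(\sqrt{z_*-z})$. It is thus enough to prove $\dot G\ge\dot J$ along each leaf. Since $U$ decreases, $Y\le uY_*$, and (10) gives

$$
\dot J=\frac{2Yu^2}{s^3\Delta}\le\frac{2Y_*u^3}{s^3\Delta}.\tag{20}
$$

By hypothesis $0\le\lambda\le\lambda_0\le\frac13$. Using (10) and $\Delta\le1+\lambda$,

$$
\partial_\lambda\ln\frac{\sqrt{m^2+j}}{1-\lambda}
=\frac{m^2\big(\frac1{1-\lambda}-\frac1\Delta\big)+\frac{j\lambda}{1-\lambda^2}}{m^2+j}
\le\frac{2\lambda}{1-\lambda^2}.
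$$

The form of $P$ implies $0\le-\dot\lambda\le4(\lambda_0-\lambda)\le\frac43(1-3\lambda)$. Put

$$
n^2=\mu^2+js^2,\qquad\theta=\frac{4\lambda(1-3\lambda)}{3(1-\lambda^2)}\in[0,\tfrac18].
$$

These estimates, together with $G\ge Y_*u^2n/s$, give

$$
\dot G\ge2G\Big[1-\theta+\frac{u^2\mu}{n^2s^2\Delta}\Big]
\ge\frac{2Y_*u^2}{ns^3\Delta}\big[(1-\theta)n^2s^2\Delta+u^2\mu\big].
$$

Comparing with (20), it remains to show that

$$
(1-\theta)\,n^2\Delta\ge\frac{un-u^2\mu}{s^2}.\tag{21}
$$

By $un\le(u^2+n^2)/2$ and (9), the right side is at most

$$
\frac{\mu}{2(1+\mu)}+\frac j2+\lambda\mu\big(\tfrac12-\mu\big)
\le\frac14+\frac j2-\frac\lambda2+\frac34\lambda s^2.\tag{22}
$$

The last step uses $\mu\le1$ and $(1-\mu)^2\ge0$.

At fixed $\lambda$, the left side of (21) equals $(1-\theta)[1-(1-j)s^2](1-2\lambda+3\lambda s^2)$, which is concave in $s^2$. The bound (22) is linear in $s^2$, so only $s=0$ and $s=1$ need checking. At these points the left side exceeds the bound by

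$$
\frac{(1-3\lambda)(3-13\lambda+26\lambda^2)}{12(1-\lambda^2)}
\qquad\text{and}\qquad
\frac{3-16\lambda+33\lambda^2}{12(1+\lambda)},
$$

respectively. Both quadratics have negative discriminant, so (21) holds.

*Proof of (ii).* As the configuration shrinks, the rescaled problem converges uniformly to the one with $U=1$ and $\lambda=\lambda_0$. By (9), the two surfaces near their tips are then

$$
z=z_i-\frac{x^2}{(1-2\lambda_0)z_i}+O(x^4).
$$

Join them by the curve $x=\varepsilon z^3$. Along it, $\Phi=[1-\lambda_0+\frac12(1+\lambda_0)x'^2+O(x'^4)]\,dz$. Including the shifts of both endpoints, its cost minus that of the vertical segment is

$$
\varepsilon^2(z_2^3-z_1^3)\Big[\frac{3(1+\lambda_0)}2-\frac{1-\lambda_0}{1-2\lambda_0}\Big]
=\varepsilon^2(z_2^3-z_1^3)\frac{(1-3\lambda_0)(1+2\lambda_0)}{2(1-2\lambda_0)},
$$

up to $O(\varepsilon^4)$. This is negative for $\frac13<\lambda_0<\frac12$. The strict inequality at a fixed small $\varepsilon$ persists for sufficiently small configurations. ∎

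#### 2. Small equal strips

**Theorem 3.** *Suppose $\lambda(z_h)>0$ and $\beta\gamma<4\kappa/3$. For $a=c$, a fixed ratio $b/a<(\sqrt5-1)/2$ and a sufficiently small overall size, $E_W$ increases with $\gamma$ and $k$, and decreases with $\zeta$, $\beta$, $T$ and $q$.*

These are the six signs reported in [10].

*Proof.* For small strips $S\propto-1/w$, so the condition on $b/a$ ensures a connected wedge. Near the boundary,

$$
U=1-4Kz^2-Mz^3+O(z^4),\qquad\lambda=\lambda_0-(1+\lambda_0)Kz^2+O(z^4).
$$

Equation (2) gives $\partial M/\partial z_h=-3P_h^2/z_h^4$ and, at fixed $z_h$, $\partial M/\partial Q=6\int_0^{z_h}P\,dz$. Thus $M$ increases with both $T$ and $q$.

Let $N=\int_0^1m\,du$ at $\lambda=\lambda_0$, and let $\langle\cdot\rangle$ be the average with weight $m\,du/N$. Expanding (11) with the help of (10),

$$
\hat w\equiv\frac w{2N}=z_*\Big[1+Kz_*^2\Big\langle u^2\Big(2+\frac{1+\lambda_0}\Delta\Big)\Big\rangle+\frac M2z_*^3\langle u^3\rangle+O(z_*^4)\Big].
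$$

Similarly, (13) gives

$$
\mathcal E(z_*)=-\frac{1-\lambda_0}{z_*}+(3-\lambda_0)Kz_*+\frac{1-\lambda_0}{4}Mz_*^2+O(z_*^3).
$$

Eliminating $z_*$,

$$
\mathcal E=-\frac{1-\lambda_0}{\hat w}+C_KK\hat w-C_MM\hat w^2+O(\hat w^3),\tag{23}
$$

where the remainder is smooth in the parameters and

$$
C_K=2(1-\lambda_0)\langle1-u^2\rangle+(1+\lambda_0)\big[1-(1-\lambda_0)\langle u^2/\Delta\rangle\big],\qquad
C_M=\frac{1-\lambda_0}2\Big(\langle u^3\rangle-\frac12\Big).
$$

By (9), $m/u^2=1/[s(1+\lambda_0s^2)]$, which strictly increases with $u$. Chebyshev's integral inequality gives $\langle u^3\rangle>\int_0^1u^5du\big/\int_0^1u^2du=\frac12$. Hence $C_M>0$.

Next, $m\,|du|=\Delta\,|ds|/(2u)$, so

$$
1-(1-\lambda_0)\langle1/\Delta\rangle=\frac{\lambda_0}{2N}\int_0^1\frac{3s^2-1}{u}\,ds\ge0.\tag{24}
$$

The sign follows because $3s^2-1$ has zero mean, and both it and $1/u$ increase with $s$. Hence $C_K>0$. Inserting (23) in (19) gives the signs for $T$, $q$ and $k$.

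For the action parameters, restore the prefactor and use $g^2=\zeta/(3\gamma)$. The leading term is

$$
E_W\simeq\frac{3\kappa\gamma}{2\zeta}(1-\lambda_0)N\Big(\frac1b-\frac1{2a+b}\Big).
$$

Since $d\ln N/d\lambda_0=-\langle1/\Delta\rangle$, it decreases with $\zeta$ and $\beta$. By (24), its logarithmic derivative with respect to $\ln\gamma$ is at least $(1-3\lambda_0)/(1-\lambda_0)>0$. ∎

#### 3. Wide strips

Now let $a,c\to\infty$ at fixed $b$, with no relation between $a$ and $c$. For every admissible state, the cross-section of the connected wedge tends to

$$
\mathcal W(b)=\mathcal E(z_h)-\mathcal E(z_1).\tag{25}
$$

Indeed, the vertical segment from the inner tip costs less than $\mathcal W$. By (8), any cheaper curve stays within a horizontal distance independent of $a$ and $c$. Over that range the outer surface tends to the horizon, because the part of each leg with $z\le z'<z_h$ has bounded horizontal extent. The bound $\Phi\ge(1-\lambda)V$ then gives (25).

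The wedge is connected when $b$ is small. To see this, note that $z_h-z_*$ decays exponentially in $w$, so $S(w)-w/z_h^2$ has a finite limit $S_\infty$. The connected-phase mutual information tends to $S_\infty-S(b)-b/z_h^2$, which is positive for small $b$.

**Theorem 4.** (i) *For every admissible state and every $b$, $\mathcal W$ strictly decreases with $T$.*

(ii) *For every real state and every $b$, $\mathcal D_k\mathcal W>\mathcal D_q\mathcal W>\mathcal D_T\mathcal W$.*

(iii) *For a real state and sufficiently small $b$, $\partial_k\mathcal W>0$. If $k$ is also sufficiently small, then $\partial_q\mathcal W>0$.*

*Proof of (i).* Use $Y\in(0,\infty)$ as the radial coordinate. By (4),

$$
\ell\equiv\frac{\dot Y}Y=\frac3{2U}-\frac12-\eta,\qquad
\mathcal W=\int_{Y_*}^\infty\frac{1-\lambda}{U\ell}\,\frac{dY}{Y^2},\tag{26}
$$

where $Y_*=Y(z_1)$. Raising $T$ leaves $\lambda(z)$ and $\eta(z)$ unchanged and raises $Y(z)$. At fixed $Y$ it therefore lowers $z$, $U=z^2/Y^2$, $\eta$ and $1-\lambda$. It follows that $\ell$ and $U\ell=\frac32-U(\frac12+\eta)$ both increase. The integrand in (26) thus decreases.

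For the lower limit, write

$$
b=2\int_0^1Ym\,\frac{du}u,\qquad\ln\frac1u=\int_Y^{Y_*}\frac{dY'}{Y'\ell}.
$$

Hold $Y_*$ and $u$ fixed and raise $T$. The growth of $\ell$ lowers $Y$. The decrease of $z_1$ raises $\lambda(uz_1)$, which lowers $m$ by (10). So the width decreases. Since the width increases with $Y_*$, restoring it to $b$ requires a larger $Y_*$. The range of integration in (26) therefore shrinks as well.

*Proof of (ii).* For both variations (15), $\rho>0$ on $(0,z_h)$. Equations (10) and (16) give, at fixed $z$ and $z_1$,

$$
\delta\ln\frac{1-\lambda}{\sqrt U}=\bar\rho+\frac{2\lambda\rho}{1-\lambda}>0,\qquad
\delta\ln(Ym)=\bar\rho+\frac{3\lambda\mu^2\rho}{\Delta}>0.\tag{27}
$$

The first relation says that the integrand of $\mathcal W$ increases. The second says that $z_1$ decreases at fixed $b$. Both effects increase $\mathcal W$.

*Proof of (iii).* By (23), $\mathcal W=2N(1-\lambda_0)/b+\mathcal E(z_h)+O(b)$, so it suffices to vary $\mathcal E(z_h)$.

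Raise $k$ or $q$ at fixed $T$, normalized so that $\delta\ln z_h=\delta\ln P_h=-1$. Work at fixed $v=z/z_h$, so that the horizon does not move and (27) applies. The two variations give, respectively,

$$
P\rho=P_hv^2+4Qz_h^4\,v^2(1-v^2),\qquad
P\rho=P_hv^4-2Kz_h^2\,v^2(1-v^2).
$$

Including the overall factor $1/z_h$ in (13),

$$
z_h\,\delta\mathcal E(z_h)={\rm f.p.}\int_0^1\frac{(1-\lambda)(1+\bar\rho)+2\lambda\rho}{v^2\sqrt U}\,dv.
$$

A real state has $P_h\ge1/(1+\lambda_0)>\frac23$. Hence $\rho\ge\frac23v^4$ and $\bar\rho\ge\frac23v^4$ for the $k$ variation, and also for the $q$ variation at $K=0$. Using $0\le\lambda\le\lambda_0$ and (4),

$$
z_h\,\delta\mathcal E(z_h)\ge(1-\lambda_0)\,{\rm f.p.}\!\int_0^1\frac{1+\frac23v^4}{v^2\sqrt{1-v^3}}\,dv
=(1-\lambda_0)\Big[\frac49-\frac{\sqrt\pi\,\Gamma(2/3)}{\Gamma(1/6)}\Big].
$$

The comparison is legitimate because the same divergence is subtracted on both sides. The Gamma-function term equals $0.431\ldots<\frac49$, so the variation is positive. Continuity in $K$ extends the result for $q$ to small nonzero $k$. ∎

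Since $\mathcal W$ is a pointwise limit, any strict inequality between its values in two states also holds for all sufficiently large finite $a$ and $c$.

### C. The conductivities in terms of entanglement

For a region whose entropy is differentiable with $\partial_kS_A>0$, define

$$
\mathcal R_q(A)=\frac{q\,\partial_qS_A}{k\,\partial_kS_A},\qquad
\mathcal R_T(A)=\frac{T\,\partial_TS_A}{k\,\partial_kS_A}.
$$

**Theorem 5.** *In every real state,*

$$
\begin{aligned}
\sigma_{\rm DC}&=\kappa\,\sup_A\,(1+2\mathcal R_q),\\
\alpha_{\rm DC}&=\frac{4\pi\kappa k^2}{3g^2q}\,\sup_A\,\mathcal R_q\mathcal R_T,\\
\bar\kappa_{\rm DC}&=\frac{8\pi^2\kappa k^4T}{9g^4q^2}\,\sup_A\,\mathcal R_q\mathcal R_T^2 .
\end{aligned}\tag{28}
$$

*All three suprema are approached by wide strips.*

*Proof.* Equations (14) and (18) give

$$
0\le\mathcal R_q\le\frac{Qz_h^2}{K}=\frac{q^2}{2k^2r_h^2},\qquad
0\le\mathcal R_T\le\frac{P_h}{2Kz_h^2}=\frac{2\pi BTr_h}{\kappa k^2}.
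$$

By Theorem 1(iii), both upper bounds are approached as $w\to\infty$. Substituting them in (28) reproduces (5). ∎

The limiting values follow from horizon data alone. The substance of Theorem 5 is that no region overshoots them, so the entropy of a single finite region bounds all three conductivities from below. Every strip gives a bound strictly stronger than $\sigma_{\rm DC}\ge\kappa$. The Horndeski parameter $\beta\gamma$ does not appear explicitly in (28).

Theorem 4(ii) gives a mixed-state counterpart. In a real state with $\partial_k\mathcal W>0$,

$$
\sigma_{\rm DC}>\kappa\Big(1+2\,\frac{q\,\partial_q\mathcal W}{k\,\partial_k\mathcal W}\Big).\tag{29}
$$

For small $b$ and $k$, both responses in (29) are positive by Theorem 4(iii), so this also improves on $\sigma_{\rm DC}\ge\kappa$.

Finally, we compare signs. By (3), $Qz_h^2=z_h^{-2}-K-4\pi T/(3z_h)$. Its derivative with respect to $1/z_h$, at fixed $T$ and $k$, is $(2-P_h)/z_h>0$. Hence $q/r_h$ increases with $q$, and so do $\sigma_{\rm DC}$ and $\alpha_{\rm DC}$. Table I collects the results.

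| Quantity | $T$ | $q$ | $k$ | Hypotheses |
|---|---|---|---|---|
| $\sigma_{\rm DC}$ | ↓ | ↑ | ↓ | Eq. (5) |
| HEE, any region | ↑ | ↑ | ↑ | Theorem 1 |
| EWCS, small equal strips | ↓ | ↓ | ↑ | Theorem 3 |
| EWCS, wide strips with a narrow gap | ↓ | ↑ for small $k$ | ↑ | Theorem 4 |

*Table I. Dependence on the temperature, the charge and the axion factor.*

The last two rows apply to the same state when $0<\beta\gamma<4\kappa/3$, $\lambda(z_h)>0$ and $k$ is small. As $q$ varies, the EWCS then moves against the charge conductivities for small strips and with them for wide strips. The sign of this correlation depends on the configuration.

## IV. Discussion

We have obtained the following results for the Einstein-Maxwell-Axion-Horndeski black brane.

- The growth of the HEE with $T$, $q$ and $k$, seen numerically for strips in [10], holds for every region in every admissible state.
- For a real scalar, the three responses are ordered. The ordering gives lower bounds on all three DC conductivities and determines them through (28).
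- The six EWCS trends of [10] hold for small equal strips under the hypotheses of Theorem 3. For wide strips the temperature trend persists, while the charge trend can reverse.
- The Horndeski coupling has two sharp thresholds. Mirror symmetry of the minimal cross-section can fail above $\beta\gamma=4\kappa/3$, and the entropy functional loses convexity above $\beta\gamma=2\kappa$.

Formula (1) also holds in the Einstein-Maxwell-axion model [3]. There, with $\kappa=g=1$, one has $\lambda=0$, $P=1-k^2z^2/6-q^2z^4/12$, $U=3z^3\int_z^{z_h}P\,dz'/z'^4$ and $T=3P_h/(4\pi z_h)$. Lowering $P$ or $z_h$ lowers $U$, so the proof of Theorem 1 carries over. The conductivity $1+q^2z_h^2/k^2$ again equals $1+2Qz_h^2/K$.

Our results take the functional (6), its use for the cross-section, and the conductivities (5) as inputs. We have not determined the signs of the EWCS responses for intermediate sizes or for small unequal strips. In particular, it remains open whether the EWCS decreases with temperature for every configuration. It would also be useful to know whether an ordering like (18) survives when the axions couple directly to the curvature or to the gauge field.

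## References

[1] S. Ryu and T. Takayanagi, Phys. Rev. Lett. 96, 181602 (2006), hep-th/0603001.

[2] T. Takayanagi and K. Umemoto, arXiv:1708.09393; P. Nguyen, T. Devakul, M. G. Halbasch, M. P. Zaletel and B. Swingle, arXiv:1709.07424.

[3] T. Andrade and B. Withers, "A simple holographic model of momentum relaxation," arXiv:1311.5157.

[4] A. Donos and J. P. Gauntlett, "Thermoelectric DC conductivities from black hole horizons," arXiv:1406.4742.

[5] M. R. Mohammadi Mozaffar, A. Mollabashi and F. Omidi, "Non-local probes in holographic theories with momentum relaxation," arXiv:1608.08781.

[6] K. Babaei Velni, M. R. Mohammadi Mozaffar and M. H. Vahidinia, "Some aspects of entanglement wedge cross-section," arXiv:1903.08490.

[7] Y.-f. Huang, Z.-j. Shi, C. Niu, C.-y. Zhang and P. Liu, "Mixed state entanglement for holographic axion model," arXiv:1911.10977.

[8] F.-J. Cheng, Z. Yang, C. Niu, C.-Y. Zhang and P. Liu, "Entanglement wedge minimum cross-section in holographic axion gravity theories," arXiv:2109.03696.

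[9] Z. Yang, J.-P. Wu and P. Liu, "Mixed-state entanglement and phase transitions in Einstein-Born-Infeld massive gravity," arXiv:2601.00071.

[10] M.-J. Li, C.-Y. Chen, C. Niu, C.-Y. Zhang and P. Liu, "Mixed-state entanglement and transport in Einstein-Maxwell-Axion-Horndeski theory," arXiv:2311.01172.

[11] S. Grozdanov, A. Lucas, S. Sachdev and K. Schalm, "Absence of disorder-driven metal-insulator transitions in simple holographic models," arXiv:1507.00003.

[12] H.-S. Liu, "Violation of thermal conductivity bound in Horndeski theory," arXiv:1804.06502.

[13] W.-J. Jiang, H.-S. Liu, H. Lü and C. N. Pope, "DC conductivities with momentum dissipation in Horndeski theories," arXiv:1703.00922.

[14] E. Caceres, R. Mohan and P. H. Nguyen, "On holographic entanglement entropy of Horndeski black holes," arXiv:1707.06322.

[15] X. Dong, "Holographic entanglement entropy for general higher derivative gravity," arXiv:1310.5713.

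[16] S. Banerjee, A. Bhattacharyya, A. Kaviraj, K. Sen and A. Sinha, "Constraining gravity using entanglement in AdS/CFT," arXiv:1401.5089; S. S. Pal and S. Rath, "Weak minimal area in entanglement entropy," arXiv:1406.5593.

[17] C. A. Agón, J. de Boer and J. F. Pedraza, "Geometric aspects of holographic bit threads," arXiv:1811.08879.
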